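# Tangent-Space Criterion for Identifiability of Latent Variable Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the direct effects in a linear structural equation model with latent factors are rational functions of the observed covariance matrix. The latent-factor half-trek criterion and its recent edgewise extension answer this question by locating vanishing minors. We give a criterion that also uses the tangent space of the model. It applies to every latent-factor graph and strictly contains both criteria. On acyclic graphs it certifies, in randomized polynomial time, every step of the half-trek criterion whose factors are parents of the target node, although detecting such a step is NP-hard. When all factors affect all $d$ observed variables, we obtain a necessary and sufficient condition. It certifies every effect that has a formula of degree $r$, in time polynomial in $r$ and the size of the graph. For acyclic graphs of bounded degree it handles $d-O(\sqrt d)$ factors. This is optimal up to the constant, whereas the half-trek criteria require fewer than $d/2$ factors.

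## 1. Introduction

Before a causal effect can be estimated in the presence of unobserved confounders, one must know that the observed distribution determines it. We study this question for $d$ observed variables $X=(X_v)_{v\in V}$ and $\ell$ latent factors $L=(L_h)_{h\in\mathcal L}$ that satisfy
$$X=\Lambda^\top X+\Gamma^\top L+\varepsilon .$$
The components of $L$ and $\varepsilon$ are independent, with variances $1$ and $\omega_v>0$, respectively. The covariance matrix of $X$ is then
$$\Sigma=(I-\Lambda)^{-\top}\Omega(I-\Lambda)^{-1},\qquad \Omega=\operatorname{diag}(\omega)+\Gamma^\top\Gamma .$$
A directed graph prescribes the zeros of $\Lambda$ and $\Gamma$. The task is to decide which direct effects $\lambda_{pv}$ are rational functions of $\Sigma$.

Barber, Drton, Sturma and Weihs (2022) introduced the latent-factor half-trek criterion (LF-HTC) for this task, building on Foygel, Draisma and Drton (2012). Hochsprung et al. (2026) strengthened it to an edgewise criterion, the eLF-HTC. Both select a set $H$ of factors and cancel their influence using $|H|$ auxiliary variables and at least $|H|+1$ instruments. This has two costs. The search is exponential in $|H|$, and for the LF-HTC it is known to be NP-hard. Moreover, if every factor affects every variable, nothing is certified unless $d\ge 2\ell+2$.

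We address both problems through the tangent space of the model. It can be computed from the parameters, yet it depends rationally on $\Sigma$. Subspaces built from it can therefore be used for identification even when no formula for them is available. Our results are as follows.

1. For arbitrary graphs, the *tangent-space criterion* contains the eLF-HTC. On acyclic graphs, the factors in an LF-HTC step that are parents of the target node no longer have to be searched for (Theorem 3.2).
2. When all factors affect all variables, a *Hankel criterion* characterizes rational identifiability. In polynomial time it subsumes every recursive rule whose formulas have polynomial degree (Theorems 4.3 and 5.1).
3. In the same setting, acyclic graphs of bounded degree remain identifiable with $d-O(\sqrt d)$ factors (Corollary 4.4).

**Example 1.1.** Take seven observed variables, three factors that affect all of them, and one edge $p\to v$. The eLF-HTC does not apply, and neither does a vanishing minor of the type used by Weihs et al. (2018). The tangent-space criterion certifies $\lambda_{pv}$ without any search; see Example 3.4.

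Sturma and Drton (2025) extend the half-trek approach to latent variables that have parents. Hochsprung et al. (2026) supplement the eLF-HTC with two further rules. Our criteria accept any set of known edges, so they can be alternated with such rules. For acyclic mixed graphs, Hollering, Misra and Sturma (2026) find all formulas of a fixed degree in quasi-polynomial time. Their method returns formulas, while ours only certifies that formulas exist. Gupta and Bläser (2024) give a randomized polynomial-time algorithm for tree-shaped mixed graphs.

Several of our tools come from other fields. The principle that all generic preimages of a point share one tangent space underlies the stress-matrix tests of Connelly (2005) and Gortler, Healy and Thurston (2010). It is also used in matrix completion (Singer and Cucuringu, 2010) and tensor decomposition (Chiantini and Ottaviani, 2012). Lemma 4.1 is a version of the classical linearity of the fibers of the Gauss map (Griffiths and Harris, 1979). Testing a power series for rationality by Hankel determinants goes back to Kronecker. The decomposition of $\Sigma^{-1}$ into a sparse and a low-rank part is used by Chandrasekaran, Parrilo and Willsky (2012), Leung, Drton and Hara (2016) and Frot, Nandy and Maathuis (2019).

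Section 2 fixes notation and recalls the half-trek criteria. Section 3 presents the main result, and Section 4 treats dense confounding. Section 5 gives the algorithms, and Section 6 contains the deferred proofs.

## 2. Graphical Representation and Identifiability

A *latent-factor graph* is a directed graph on $V\cup\mathcal L$ without self-loops in which latent nodes have no parents. Directed cycles are allowed. Let $D_V$ be the set of edges between observed nodes. We write $\mathrm{pa}_V$, $\mathrm{pa}_{\mathcal L}$ and $\mathrm{ch}$ for observed parents, latent parents and children. The set $\mathrm{de}(w)$ consists of $w$ and its descendants.

We treat the free entries of $\Lambda$, $\Gamma$ and $\omega$ as indeterminates. Let $F$ be the field they generate over $\mathbb R$, and let $K=\mathbb R(\Sigma)\subseteq F$. All linear algebra is over $F$, so all statements concern generic parameters.

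**Definition 2.1.** An edge $p\to v$ is *rationally identifiable* if $\lambda_{pv}\in K$. A subspace of $F^n$ is *defined over* a subfield if it has a basis with entries in that subfield. It is *identifiable* if it is defined over $K$.

For edges, this is the definition of Barber et al. (2022) in the language of fields. Sums, intersections, annihilators and coordinate projections of identifiable subspaces are identifiable.

We use three standard facts about a finitely generated extension $F/F_0$ in characteristic zero (Lang, 2002, Ch. VIII, §5). Derivations of an intermediate field extend to $F$. The space $\mathrm{Der}(F/F_0)$ of derivations vanishing on $F_0$ has dimension equal to the transcendence degree. An element is algebraic over $F_0$ exactly when all these derivations annihilate it.

**Lemma 2.2.** *Let $\mathbb R\subseteq F_0\subseteq K$ and $x\in K^n$. Then $\{\partial x:\partial\in\mathrm{Der}(F/F_0)\}$ is identifiable.*

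*Proof.* The restriction of $\partial$ to $K$ is an $F$-linear combination of elements of $\mathrm{Der}(K/F_0)$, and each of these extends to $F$. So the space is spanned by the vectors $\partial x\in K^n$ with $\partial\in \mathrm{Der}(K/F_0)$. ∎

Throughout, $D_0\subseteq D_V$ is a set of edges already known to be rationally identifiable. We let $\Lambda_0$ be $\Lambda$ with the entries outside $D_0$ set to zero, and put
$$P_y=\{q\in\mathrm{pa}_V(y):q\to y\notin D_0\}.$$

A *half-trek* from $y$ to $w$ is either a possibly trivial path $y\to\dots\to w$, or has the form $y\leftarrow h\to\dots\to w$ with $h\in\mathcal L$. Its left side is $\{y\}$ or $\{y,h\}$, respectively. Its right side is the node set of the directed path that starts at $y$ or $h$, respectively. Half-treks have *no sided intersection* if their left sides are pairwise disjoint and so are their right sides. The set $\mathrm{htr}_H(Z)$ consists of the nodes reached from $Z$ by a nontrivial half-trek avoiding $H$.

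**Definition 2.3.** A *half-trek certificate* for $p\to v\notin D_0$ consists of sets $Y,Z\subseteq V\setminus\{v\}$, $H\subseteq\mathcal L$, and $P_w\subseteq W_w\subseteq\mathrm{pa}_V(w)$ for $w\in Z\cup\{v\}$. With $W_Z=\bigcup_{z\in Z}W_z$, they must satisfy:

- (i) $|Z|=|H|$, $p\in W_v\setminus(Z\cup W_Z)$, and $W_z=\mathrm{pa}_V(z)$ for all $z\in Z\cap(W_v\cup W_Z)$;
- (ii) $Y\cap Z=\emptyset$ and $\mathrm{pa}_{\mathcal L}(Y)\cap\mathrm{pa}_{\mathcal L}(Z\cup\{v\})\subseteq H$;
- (iii) half-treks with no sided intersection match $Y$ bijectively to $W_v\cup Z\cup W_Z$, and each $z\in Z$ is reached by some $y\leftarrow h\to z$ with $h\in H$;
- (iv) $P_y=\emptyset$ for all $y\in Y\cap\mathrm{htr}_H(Z\cup\{v\})$.

These are the hypotheses under which the eLF-HTC identifies $p\to v$ (Hochsprung et al., 2026, Theorem 3.2). The LF-HTC (Barber et al., 2022, Theorem 3.7) is the case $W_v=\mathrm{pa}_V(v)$, $W_Z=\emptyset$ and $Z\cap W_v=\emptyset$.

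## 3. Main Identifiability Result

Subtract the known effects by setting $\tilde X=(I-\Lambda_0)^\top X$. With $U=\Gamma^\top L+\varepsilon$, we have $\tilde X_y=U_y+\sum_{q\in P_y}\lambda_{qy}X_q$. Define vectors in $F^V$ by
$$s_w=\mathrm{Cov}(\tilde X,X_w),\quad m_w=\mathrm{Cov}(\tilde X,\tilde X_w),\quad c_w=\mathrm{Cov}(\tilde X,U_w),\quad g_h=\mathrm{Cov}(\tilde X,L_h).$$
The vectors $s_w$ and $m_w$ have entries in $K$, and
$$m_w-\sum_{q\in P_w}\lambda_{qw}s_q=c_w=\mathrm{Cov}(\tilde X,\varepsilon_w)+\sum_{h}\gamma_{hw}g_h. \tag{3.1}$$
For $w\in V$ and $h\in\mathcal L$, put
$$I_w=\{w\}\cup\{y:P_y\cap\mathrm{de}(w)\neq\emptyset\},\qquad I_h=\bigcup_{w\in\mathrm{ch}(h)}I_w .$$
Let $E_j\subseteq F^V$ be the coordinate subspace on $I_j$. Then $\mathrm{Cov}(\tilde X,\varepsilon_w)\in E_w$ and $g_h\in E_h$. For $z\in V$ and $H\subseteq\mathcal L$, define the identifiable space
$$\mathcal O_z(H)=\operatorname{span}\{m_z,\ s_q:q\in P_z\}+E_z+\sum_{h\in\mathrm{pa}_{\mathcal L}(z)\setminus H}E_h .$$
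By (3.1),
$$\sum_{h\in H}\gamma_{hz}g_h\in\mathcal O_z(H).\tag{3.2}$$

Fix an edge $p\to v\notin D_0$ and sets $Z\subseteq V\setminus\{v\}$ and $H\subseteq\mathcal L$ with $|Z|=|H|$. We look for an identifiable space that contains $c_v$ but not $s_p$. With $\mathcal B=E_v+\operatorname{span}\{s_q:q\in P_v\setminus\{p\}\}$, the first candidate is
$$\mathcal U_1=\mathcal B+\sum_{h\in\mathrm{pa}_{\mathcal L}(v)\setminus H}E_h+\sum_{z\in Z}\mathcal O_z(H).$$

The second candidate is defined when $v$ lies on no directed cycle. Let $N=V\setminus I_v$. Let $\delta$ collect the entries of $\Lambda_0$ and of $\mathrm{Var}[\tilde X_N]$, and let $\mathcal D$ be the space of derivations of $F/\mathbb R$ with $\partial\delta=0$. Put
$$H^+=H\cup\mathrm{pa}_{\mathcal L}(v),\qquad \mathcal O=E_v+\sum_{z\in Z}\mathcal O_z(H^+),$$
$$\mathcal W=\mathcal O+\{\partial m_v:\partial\in\mathcal D\},\qquad \mathcal W_0=\mathcal O+\{\partial m_v:\partial\in\mathcal D,\ \partial\lambda_{pv}=0\}.$$
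Both spaces are computed from Jacobian matrices. Now let $\mathcal U_2$ be the sum of $\mathcal B$ and all those spaces among
$$\mathcal O_z(H^+)\cap\mathcal W\quad(z\in V\setminus\{v\}),\qquad E_h\cap\mathcal W\quad(h\in\mathcal L)\tag{3.3}$$
that are contained in $\mathcal W_0$. The space $\mathcal W_0$ need not be identifiable. It only selects summands, and this selection replaces the search for auxiliary variables.

**Definition 3.1 (Tangent-space criterion).** The edge $p\to v$ satisfies the *tangent-space criterion* (TSC) *at level $k$* if there is a pair $(Z,H)$ with $|Z|=|H|\le k$ such that $c_v\in\mathcal U$ and $s_p\notin\mathcal U$ for $\mathcal U=\mathcal U_1$ or $\mathcal U=\mathcal U_2$.

**Theorem 3.2 (TSC-identifiability).** *Consider any latent-factor graph and an edge $p\to v\notin D_0$.*

- *(a) If $p\to v$ satisfies the TSC at some level, then it is rationally identifiable.*
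- *(b) If $p\to v$ has a half-trek certificate with latent set $H$, then it satisfies the TSC at level $|H|$.*
- *(c) If, in addition, $v$ lies on no directed cycle and $W_Z\cap\mathrm{de}(v)=\emptyset$, then it satisfies the TSC at level $|H\setminus\mathrm{pa}_{\mathcal L}(v)|$.*

The extra assumptions in (c) hold for every LF-HTC step on an acyclic graph. The NP-hardness reduction of Barber et al. (2022, Supplement, Appendix B) maps satisfiable formulas to acyclic instances with $H\subseteq\mathrm{pa}_{\mathcal L}(v)$. Such steps are covered by level $0$, which involves no search. There is no contradiction, because the TSC may also hold when no certificate exists.

**Corollary 3.3.** *Suppose the graph is acyclic and each factor has either at most two children or all of $V$ as children. Then every edge identified by an LF-HTC step, with no bound on $|H|$, satisfies the TSC at level $0$.*

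*Proof.* By (iii), each $h\in H$ lies on a half-trek $y\leftarrow h\to z$. If $y$ and $z$ are its only children, delete $y$, $z$ and $h$ from $Y$, $Z$ and $H$. Conditions (i)–(iv) persist, because $h$ has no child among the remaining nodes of $Z\cup\{v\}$. After these deletions $H\subseteq\mathrm{pa}_{\mathcal L}(v)$, and Theorem 3.2(c) applies. ∎

This class consists of the acyclic mixed graphs with any number of global factors added. The next example shows that the TSC is strictly stronger than the eLF-HTC.

**Example 3.4.** Let $\ell\geq1$ factors affect all nodes, and let $p\to v$ be the only observed edge. Put $n=d-1$, and assume $n>\ell$ and $(n-\ell)^2\ge n+\ell$. We check the TSC with $D_0=Z=H=\emptyset$. Here $N=V\setminus\{v\}$, and we work modulo $E_v$.

The $\ell$-factor model on $n\ge \ell$ variables has dimension
$$\min\Big\{n(\ell+1)-\tbinom{\ell}{2},\ \tbinom{n+1}{2}\Big\}\tag{3.4}$$
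by Drton, Sturmfels and Sullivant (2007, Theorem 2). Under our assumption the first term is the minimum. Hence $\Gamma_N^\top\Gamma_N$ is algebraic over $\mathbb R(\delta)$, where $\Gamma_N$ consists of the columns of $\Gamma$ in $N$. Every $\partial\in\mathcal D$ therefore preserves its column space $G=\operatorname{span}\{g_h\}$.

We have $m_v=\lambda_{pv}s_p+\sum_h\gamma_{hv}g_h$ and $s_p\in\omega_pe_p+G$, where $e_p$ is a unit vector. Thus $\mathcal W=G+\operatorname{span}\{e_p\}$ and $\mathcal W_0=G$. For $z\notin\{p,v\}$ we have $e_z\notin\mathcal W$, since $n\ge\ell+2$. So $\mathcal O_z(\mathcal L)\cap\mathcal W$ is spanned by $\sum_h\gamma_{hz}g_h$ and is selected. These $n-1\ge\ell$ vectors span $G$. Hence $\mathcal U_2=G$, and the TSC holds at level $0$.

In contrast, a half-trek certificate needs $H=\mathcal L$ and disjoint sets $Y$, $Z$, $\{v\}$ with $|Y|>|Z|=\ell$. This forces $d\ge2\ell+2$, whatever the observed edges are.

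If $d\le2\ell+1$, there is also no relation $\det\mathrm{Cov}(X_Y,(X_T,U_v))=0$ with $v\notin T$. Indeed, no minor of $\Omega$ vanishes, because the coefficient of the product of all $\omega_i$ occurring in it is an off-diagonal minor of $\Gamma^\top\Gamma$ of size at most $\ell$. The determinant above is a minor of $\Omega$ if $v\notin Y$. If $v\in Y$, its coefficient of $\omega_v$ is one, up to sign.

The choice $d=2\ell+1$ with any $\ell\ge3$ satisfies all these conditions.

## 4. Dense Confounding

Call a latent-factor graph *dense* if $\mathrm{ch}(h)=V$ for all $h\in\mathcal L$. The observed part is arbitrary and may be cyclic.

By the Woodbury identity, the matrices $\Omega^{-1}$ are exactly the positive definite matrices $\operatorname{diag}(\omega)^{-1}-CC^\top$ with $C\in\mathbb R^{d\times\ell}$. Set $A=(I-\Lambda)\operatorname{diag}(\omega)^{-1/2}$ and $B=(I-\Lambda)C$. Then
$$\Sigma^{-1}=AA^\top-BB^\top,\qquad \lambda_{pv}=-A_{pv}/A_{vv}.\tag{4.1}$$
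The pair $(A,B)$ ranges over an open set, subject only to $A$ being supported on $D_V$ and the diagonal. So (4.1) yields the same algebraic relations between $\Lambda$ and $\Sigma$ as the original parametrization. In this section, $F$ denotes the field generated by the free entries of $A$ and $B$.

Put $F_0=\mathbb R(\Lambda_0)\subseteq K$, and substitute $A_{qw}=-\lambda_{qw}A_{ww}$ for each $q\to w\in D_0$. The remaining entries of $(A,B)$ form a vector $\eta$ of $M$ indeterminates over $F_0$, and $F=F_0(\eta)$. Moreover,
$$\Sigma^{-1}=f(\eta)=\beta(\eta,\eta)$$
for a symmetric bilinear map $\beta$ with coefficients in $F_0$. For $u\in F^M$, write $\partial_u=\sum_i u_i\,\partial/\partial\eta_i$. Define
$$\mathcal T=\beta(\eta,F^M),\qquad \mathcal C=\{u\in F^M:\beta(u,F^M)\subseteq\mathcal T\},\qquad\mathcal P=\beta(\eta,\mathcal C).$$
Thus $\mathcal T$ is the tangent space of the model with $\Lambda_0$ held fixed. Let $F_1$ be generated over $F_0$ by the entries of the reduced echelon basis of the annihilator $\mathcal T^\perp$.

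**Lemma 4.1.**

- *(a) We have $F_1\subseteq K$. The space $\mathcal C$ contains $\eta$ and the kernel of $\beta(\eta,\cdot)$.*
- *(b) For all $u,w\in\mathcal C$, we have $\beta(u,w)\in\mathcal P$.*
- *(c) The spaces $\mathcal C$ and $\mathcal P$ are defined over $F_1$. In bases over $F_1$, the coordinates of $\eta\in\mathcal C$ are algebraically independent generators of $F/F_1$. Those of $f(\eta)\in\mathcal P$ are algebraically independent generators of $K/F_1$.*

The lemma reduces identifiability to a question about a function on the linear space $\mathcal P$, which we can examine along a line. Choose a complement $\mathcal C_1$ of $\ker\beta(\eta,\cdot)$ in $\mathcal C$. For $w\in\mathcal C_1$, put $\eta_1=w$ and define $\eta_j\in\mathcal C_1$ for $j\ge2$ by
$$2\beta(\eta,\eta_j)=-\sum_{0<i<j}\beta(\eta_i,\eta_{j-i}).\tag{4.2}$$
The solution exists by Lemma 4.1(b) and is unique. The series $\eta(t)=\eta+\sum_{j\ge1}\eta_jt^j$ satisfies
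$$f(\eta(t))=f(\eta)+2t\,\beta(\eta,w).\tag{4.3}$$
For an edge $e\notin D_0$, expand $\varphi(t)=\lambda_e(\eta(t))=\sum_j\varphi_jt^j$.

**Definition 4.2 (Hankel criterion).** The edge $e$ satisfies the *Hankel criterion of order $n$* if

- (i) $\partial_u\lambda_e=0$ whenever $\beta(\eta,u)=0$, and
- (ii) $\det(\varphi_{n+1+i-j})_{0\le i,j\le n}=0$ for all $w\in\mathcal C_1$.

We say that $e$ has *degree at most $r$ over $D_0$* if $\lambda_e=b(\Sigma)/a(\Sigma)$, where $a$ and $b$ are polynomials of degree at most $r$ with coefficients in $F_0$ and $a(\Sigma)\ne0$. The dependence on the known effects is unrestricted.

**Theorem 4.3.** *Let the graph be dense and let $e\notin D_0$.*

- *(a) If $e$ satisfies the Hankel criterion of some order, then it is rationally identifiable.*
- *(b) If $e$ has degree at most $r$ over $D_0$, then it satisfies the criterion of every order $n\ge rd$.*

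*In particular, $e$ is rationally identifiable if and only if it satisfies the criterion of some order.*

By Cramer's rule, order $d^2$ covers every rule that solves at most $d$ linear equations whose coefficients are linear in $\Sigma$ over $F_0$. This includes the LF-HTC, the eLF-HTC and determinantal formulas, with no bound on the sets involved.

The *moral graph* joins two observed nodes if they lie in a common set $\{v\}\cup\mathrm{pa}_V(v)$.

**Corollary 4.4.** *Let the graph be dense and acyclic, and let its moral graph have maximum degree $\Delta$. If*
$$\ell\le d-4(\Delta+1)\lceil\sqrt d\,\rceil,$$
*then every edge satisfies the Hankel criterion of every order $n\geq d$. If $d-\sqrt d\le\ell\le d$, then no edge is rationally identifiable.*

## 5. Computation

Both criteria are applied recursively. Start with $D_0=\emptyset$, test all remaining edges, add those that pass, and repeat until nothing changes. The algorithms below are randomized, and repetition makes their error probability exponentially small.

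**Theorem 5.1.**

- *(a) The recursion with the TSC at level $k$ runs in time $(d\ell+1)^k\operatorname{poly}(d,\ell,k)$. Its output consists of rationally identifiable edges. It contains every edge obtainable by a sequence of half-trek certificates, each of which has $|H|\le k$ or meets the assumptions of Theorem 3.2(c) with $|H\setminus\mathrm{pa}_{\mathcal L}(v)|\le k$.*
- *(b) For dense graphs, the recursion with the Hankel criterion of order $rd$ runs in time $\operatorname{poly}(d,\ell,r)$. Its output consists of rationally identifiable edges. It contains every edge obtainable by a sequence of steps, each of degree at most $r$ over the preceding edges.*

*Proof.* Certificates and degree bounds remain valid when $D_0$ grows. So the claims about the output follow from Theorems 3.2 and 4.3 by induction along the sequence.

There are at most $d^2$ rounds. Each tests at most $d^2$ edges and, in (a), at most $(d\ell+1)^k$ pairs $(Z,H)$ per edge. A single test consists of Gaussian elimination and, in (b), power series arithmetic up to order $2rd+1$. In (b) we take the coordinates of $w$ as additional indeterminates.

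A test depends on earlier rounds only through the set $D_0$. Hence every quantity in it, including the Jacobians, is computed from the indeterminates by an arithmetic circuit of polynomial size with integer constants. We carry numerators and denominators separately. Whether such a circuit computes the zero polynomial can be decided in randomized polynomial time (Schwartz, 1980; Ibarra and Moran, 1983). Repeating each zero test controls the total error. ∎

## 6. Proofs of the Main Results

### 6.1. Proof of Theorem 3.2

**Part (a).** The space $\mathcal U_1$ is identifiable by construction. By Lemma 2.2, so is the space of pairs $(\partial\delta,\partial m_v)$. Intersecting it with $\{0\}\times F^V$ and projecting shows that $\mathcal W$ is identifiable. Thus all spaces in (3.3) are identifiable, and so is $\mathcal U_2$, whichever summands are selected.

Let $\mathcal U$ be the space that satisfies the criterion. Since $s_p\notin\mathcal U$, there is $a\in K^V$ with $a\perp\mathcal U$ and $a^\top s_p\ne0$. By (3.1), $m_v-\lambda_{pv}s_p\in\mathcal U$. Therefore $\lambda_{pv}=a^\top m_v/a^\top s_p\in K$.

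**Part (b).** We use the pair $(Z,H)$ of the certificate. Condition (iii) matches $H$ to $Z$, so $\Gamma_{H,Z}$ is invertible. By (3.2), $g_h\in\mathcal U_1$ for all $h\in H$. For $h\in\mathrm{pa}_{\mathcal L}(v)\setminus H$ we have $g_h\in E_h\subseteq\mathcal U_1$. Hence $c_v\in\mathcal U_1$.

It remains to show that $s_p\notin\mathcal U_1$. Put
$$T=(W_v\cup W_Z)\setminus Z,\qquad J=Z\cup\{v\}\cup\big(\mathrm{pa}_{\mathcal L}(Z\cup\{v\})\setminus H\big),\qquad E=\sum_{j\in J}E_j .$$

**Claim 1.** *$\mathcal U_1$ is contained in $\mathcal U'=E+\operatorname{span}\{c_z:z\in Z\}+\operatorname{span}\{s_q:q\in T\setminus\{p\}\}$.*

By (3.1), it suffices to show that $s_q\in\mathcal U'$ for $q\in(W_v\cup W_Z)\setminus\{p\}$. This is clear unless $q$ lies in $Z'=Z\cap(W_v\cup W_Z)$. For $z\in Z'$, condition (i) gives
$$s_z=c_z+\sum_{q\in W_z}\lambda_{qz}s_q,\qquad W_z\subseteq Z'\cup(T\setminus\{p\}).$$
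Since $I-\Lambda_{Z',Z'}$ is invertible, these equations place each $s_z$ in $\mathcal U'$.

**Claim 2.** *The vectors $c_z$ for $z\in Z$ and $s_q$ for $q\in T$ are linearly independent modulo $E$.*

The argument adapts Claim 3 in the proof of the LF-HTC. For $y\in Y$, put $\xi_y=U_y$ if $y\in\mathrm{htr}_H(Z\cup\{v\})$, and $\xi_y=X_y$ otherwise.

In the first case, $\xi_y=\tilde X_y$ by (iv), and $y\notin I_j$ for all $j\in J$ by (ii) and (iv). In the second case, $y$ does not lie in $J$ and does not descend from a node of $J$. The same then holds for its observed ancestors, so none of them lies in any $I_j$ with $j\in J$. In both cases, $\xi_y$ is a linear combination of variables $\tilde X_i$ with $i\notin\bigcup_{j\in J}I_j$. It therefore suffices to show that the square matrix $\mathrm{Cov}(\xi_Y,(U_Z,X_T))$ is invertible.

Expand $\xi_Y$ and $(U_Z,X_T)$ in the independent sources $\varepsilon_i$ and $L_h$, with coefficient matrices $R$ and $R'$. Rescaling row $h$ of $\Gamma$ amounts to giving $L_h$ a free variance. By the Cauchy–Binet formula, the determinant is then a sum over sets $S$ of sources. The term for $S$ is $\det R_S\det R'_S$ times a monomial in the variances, and these monomials are distinct. So one nonzero term suffices.

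Let $S$ consist of the sources at the tops of the half-treks in (iii), namely $\varepsilon_y$ for $y\to\dots\to w$ and $L_h$ for $y\leftarrow h\to\dots\to w$. Setting all edge coefficients outside the left sides to zero makes $R_S$ diagonal with nonzero diagonal. Doing the same for the right sides makes $R'_S$ diagonal with nonzero diagonal. Both statements use the absence of sided intersection. This proves Claim 2.

As $p\in T$, the two claims give $s_p\notin\mathcal U_1$.

**Part (c).** Keep $Z$, $H$ and $\mathcal U_1$ as in part (b). There is a vector $\alpha$ with
$$\alpha\perp\mathcal U_1,\qquad\alpha^\top s_p=1.\tag{6.1}$$
These equations force $\alpha$ to be supported on $N$. Apart from zeros and ones, their coefficients are the entries in $N$ of $m_z$ for $z\in Z$ and of $s_q$ for $q\in P_v\cup\bigcup_{z\in Z}P_z$.

By assumption, each such $q$ lies outside $\mathrm{de}(v)$. Hence $Z\subseteq N$, and each $X_q$ is a linear combination of $\tilde X_N$ with coefficients in $\mathbb R(\Lambda_0)$. The system (6.1) is therefore defined over $\mathbb R(\delta)$, and we choose $\alpha$ with entries in this field. Since $c_v\in\mathcal U_1$, equation (3.1) gives $\alpha^\top m_v=\lambda_{pv}$. Differentiating yields
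$$\alpha^\top\partial m_v=\partial\lambda_{pv}\qquad\text{for all }\partial\in\mathcal D.\tag{6.2}$$

Put $H_0=H\setminus\mathrm{pa}_{\mathcal L}(v)$, and choose $Z_0\subseteq Z$ such that $\Gamma_{H_0,Z_0}$ is invertible. Form $\mathcal O$, $\mathcal W$, $\mathcal W_0$ and $\mathcal U_2$ from the pair $(Z_0,H_0)$. Then $H^+=H\cup\mathrm{pa}_{\mathcal L}(v)$. For all $z\in Z$ we have $\mathcal O_z(H^+)\subseteq\mathcal O_z(H)\subseteq\alpha^\perp$. In particular $\mathcal O\subseteq\alpha^\perp$, and (6.2) gives
$$\mathcal W_0=\mathcal W\cap\alpha^\perp.\tag{6.3}$$

Next we show that $g_h\in\mathcal W$ for all $h\in H^+$. Let $h\in\mathrm{pa}_{\mathcal L}(v)$. The parameter $\gamma_{hv}$ occurs neither in $\tilde X_N$ nor in $X_q$ for $q\in P_v$. So $\partial/\partial\gamma_{hv}$ belongs to $\mathcal D$ and maps $m_v$ to $g_h$ modulo $E_v$. For $h\in H_0$, the assertion then follows from (3.2), applied to $H^+$ and $z\in Z_0$, and from the invertibility of $\Gamma_{H_0,Z_0}$.

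By (6.3), the selected spaces in (3.3) include $E_h\cap\mathcal W$ for $h\in H^+\setminus H$ and $\mathcal O_z(H^+)\cap\mathcal W$ for all $z\in Z$. The former contain $g_h$, and the latter contain $\sum_{h\in H^+}\gamma_{hz}g_h$. Since $\Gamma_{H,Z}$ is invertible, $\mathcal U_2$ contains $g_h$ for every $h\in H^+$. Thus $c_v\in\mathcal U_2$. Finally, $\mathcal U_2\subseteq\mathcal B+\mathcal W_0\subseteq\alpha^\perp$, so $s_p\notin\mathcal U_2$. ∎

### 6.2. Proof of Lemma 4.1

Lemma 2.2 shows that $\mathcal T$ is identifiable, so $F_1\subseteq K$. Let $\nu_1,\nu_2,\dots$ be the reduced echelon basis of $\mathcal T^\perp$. The space $\mathcal C$ is cut out by the equations $\nu_i\beta(u,\cdot)=0$. It is therefore defined over $F_1$, and it contains $\eta$.

Differentiate $\nu_i\beta(\eta,\xi)=0$ for constant $\xi$, and extend linearly in $\xi$. This gives
$$(\partial_u\nu_i)\,\beta(\eta,\xi)=-\nu_i\,\beta(u,\xi)\qquad\text{for all }u,\xi\in F^M.\tag{6.4}$$
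Thus $u\in\mathcal C$ if and only if all $\partial_u\nu_i$ lie in $\mathcal T^\perp$. These vectors vanish in the pivot positions, so this is equivalent to $\partial_u\nu_i=0$ for all $i$. Hence
$$\mathrm{Der}(F/F_1)=\{\partial_u:u\in\mathcal C\}.\tag{6.5}$$
If $\beta(\eta,u)=0$, then $\partial_u$ vanishes on $K\supseteq F_1$, so $u\in\mathcal C$. This proves (a).

Let $u,w\in\mathcal C$, and write $\beta(u,w)=\beta(\eta,\zeta)$. Apply $\partial_\xi$ to $\nu_i\beta(u,w)=0$. The terms $\nu_i\beta(\partial_\xi u,w)$ and $\nu_i\beta(u,\partial_\xi w)$ vanish because $w,u\in\mathcal C$. So $(\partial_\xi\nu_i)\beta(\eta,\zeta)=0$. By (6.4), $\nu_i\beta(\xi,\zeta)=0$ for all $i$ and $\xi$. Hence $\zeta\in\mathcal C$, which proves (b).

By (b), $\mathcal P$ is the span of $\beta(\mathcal C,\mathcal C)$, so it is defined over $F_1$. By (6.5), the extensions $F=F_1(\eta)$ and $K=F_1(f(\eta))$ have transcendence degrees $\dim\mathcal C$ and $\dim\beta(\eta,\mathcal C)=\dim\mathcal P$ over $F_1$. These equal the numbers of coordinates in (c), which proves (c). ∎

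### 6.3. Proof of Theorem 4.3

Up to a nonzero constant, the Wronskian of the series $1,t,\dots,t^n,\varphi,t\varphi,\dots,t^n\varphi$ equals
$$\mathsf H(t)=\det\left(\frac{\varphi^{(n+1+i-j)}(t)}{(n+1+i-j)!}\right)_{0\le i,j\le n}.$$
To see this at a point $t$, replace the powers $x^j$ by $(x-t)^j$. This change of basis is unipotent and makes the Wronskian matrix block triangular. A Wronskian vanishes exactly when the series are linearly dependent over the constants. So $\mathsf H(t)$ is the zero series if and only if $\varphi$ is a ratio of polynomials of degree at most $n$. Condition (ii) states that $\mathsf H(0)=0$.

**Part (b).** Condition (i) holds because $\lambda_e\in K$. Substituting $\Sigma=\operatorname{adj}(f)/\det(f)$ writes $\lambda_e$ as a ratio of polynomials in $f$ of degree at most $rd$. By (4.3), $\varphi$ is a ratio of polynomials in $t$ of degree at most $rd$. This gives (ii).

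**Part (a).** Condition (i) says that every derivation of $F/K$ annihilates $\lambda=\lambda_e$. So $\lambda$ is algebraic over $K$. Write $K=F_1(z)$, where $z$ is the coordinate vector of $f(\eta)$ from Lemma 4.1(c). Let $Q(z,x)\in F_1[z,x]$ be irreducible with $Q(z,\lambda)=0$. The extension $F/F_1$ is purely transcendental, so $F_1$ is algebraically closed in $K(\lambda)$. Hence $Q$ remains irreducible over every extension of $F_1$. We must show that $Q$ has degree one in $x$.

Let $u$ be the coordinate vector of $2\beta(\eta,w)\in\mathcal P$. The map $w\mapsto u$ is a linear isomorphism, and (ii) is a polynomial identity in $w$. We may therefore treat the entries of $u$ as indeterminates over $F$.

By Lemma 4.1(c), the relation $Q(z,\lambda)=0$ is an identity of rational functions on $\mathcal C$. Substituting $\eta(t)$ gives
$$Q(z+tu,\varphi(t))=0,\qquad\varphi(0)=\lambda.\tag{6.6}$$
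Extend $\partial=\sum_iu_i\,\partial/\partial z_i$ to $K(\lambda)(u)$, with $\partial u=0$. The Taylor map $\tau(a)=\sum_j(\partial^ja)\,t^j/j!$ is a ring homomorphism that fixes $F_1(u)$ and sends $z$ to $z+tu$. So $\tau(\lambda)$ also solves (6.6). Since $\lambda$ is a simple root of $Q(z,\cdot)$, the solution is unique, and $\varphi=\tau(\lambda)$.

It follows that $\varphi_j=\partial^j\lambda/j!$ and $\tau(\varphi_j)=\varphi^{(j)}(t)/j!$. Consequently,
$$\mathsf H(t)=\tau(\mathsf H(0))=0 .$$
Thus $\varphi$ lies in $F(u,t)=F(t)(z+tu)$. The entries of $z+tu$ are algebraically independent over $F(t)$, and $Q$ is irreducible over $F(t)$. By Gauss's lemma, $Q(z+tu,\cdot)$ is irreducible over $F(t)(z+tu)$. By (6.6) it has a root in that field, so its degree is one. Hence $\lambda\in K$. ∎

### 6.4. Proof of Corollary 4.4

Assume that there is an edge, and put $s=d-\ell$. Call a pair $\{i,j\}$ *moral* if $i=j$ or if $i$ and $j$ are adjacent in the moral graph.

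**Claim.** *For generic $q_1,\dots,q_d\in\mathbb R^s$, the following hold.*

1. *The matrices $q_iq_j^\top+q_jq_i^\top$ indexed by moral pairs are linearly independent.*
2. *Some invertible symmetric matrix $S$ satisfies $q_i^\top Sq_j=0$ for all moral pairs.*

Property 1 is Zariski open. Where it holds, the solutions $S$ form a vector bundle, so the two properties together are open as well. One example therefore suffices.

A graph on $d$ nodes with maximum degree $\Delta\ge1$ has a proper coloring with at most $2\Delta\sqrt{d-1}$ colors in which each pair of colors occurs on at most one edge (McDiarmid and Luo, 1991). Let $\kappa$ be such a coloring of the moral graph. Let $i\mapsto(x(i),y(i))$ be an injection into $\{1,\dots,\lceil\sqrt d\rceil\}^2$. Using three disjoint families of basis vectors, put
$$q_i=\mathbf a_{x(i)}+\mathbf b_{y(i)}+\mathbf c_{\kappa(i)}.$$

Regard the matrices in property 1 as products $q_iq_j$ of linear forms. For an edge $ij$, the monomial $\mathbf c_{\kappa(i)}\mathbf c_{\kappa(j)}$ occurs only in $q_iq_j$. Among the squares, $\mathbf a_{x(i)}\mathbf b_{y(i)}$ occurs only in $q_i^2$. This gives property 1. The $q_i$ lie in a subspace of dimension at most $2(\Delta+1)\lceil\sqrt d\rceil\le s/2$. Some nondegenerate symmetric form on $\mathbb R^s$ vanishes on that subspace, which gives property 2.

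Now let the rows of the $s\times d$ matrix $R=(q_1,\dots,q_d)$ be a basis of the left kernel of $B$. The matrix $B$ is generic and both properties are invariant under $GL_s$, so the claim applies to $R$ over $F$.

The matrix $\nu=R^\top SR$ vanishes on moral pairs and satisfies $\nu B=0$. Hence $\nu\in\mathcal T^\perp$ under the trace pairing. Every $(A',B')\in\mathcal C$ therefore satisfies $\nu B'=0$, that is, $RB'=0$. So on $\mathcal C$,
$$R\,f(A',B')\,R^\top=RA'A'^\top R^\top .$$
The matrix $A'A'^\top$ is supported on moral pairs. By property 1, it is a fixed linear function of $f(A',B')$. Consequently, $\partial_u(AA^\top)=0$ whenever $\beta(\eta,u)=0$, and $AA^\top$ is affine in $t$ along $\eta(t)$.

The matrix $(AA^\top)^{-1}$ is the covariance matrix of the acyclic model without factors, in which $\lambda_{pv}$ is a regression coefficient. By Cramer's rule and Jacobi's identity, $\lambda_{pv}$ is a ratio of two minors of $AA^\top$. So (i) holds, and $\varphi$ is a ratio of polynomials of degree at most $d$. This gives (ii) for all $n\ge d$.

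Finally, suppose $d-\sqrt d\le\ell\le d$. Then (3.4), with $n=d$, equals $\binom{d+1}{2}$. The entries of $\Lambda$ and $\Omega$ are thus algebraically independent, and so are those of $\Lambda$ and $\Sigma$. Hence no $\lambda_{pv}$ lies in $K$. ∎

## 7. Discussion

The tangent-space criterion strictly extends the half-trek criteria. It also shows that the NP-hardness of finding a half-trek certificate need not obstruct certifying the effect itself. Under dense confounding, the Hankel criterion replaces the search over graphical patterns by a single test that is complete for formulas up to a chosen degree.

Some limitations remain. The algorithms are randomized, and they certify identifiability without returning formulas or estimators. On general graphs the TSC is only a sufficient condition. Our polynomial-time guarantee there still requires a bound on the number of factors in $H$ that are not parents of the target. On dense graphs, a polynomial bound on the degree needed in each step would make Theorem 5.1(b) a complete polynomial-time decision procedure, but we have not proved such a bound.

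## References

Barber, R. F., Drton, M., Sturma, N. and Weihs, L. (2022). Half-trek criterion for identifiability of latent variable models. *Ann. Statist.* 50. arXiv:2201.04457.

Chandrasekaran, V., Parrilo, P. A. and Willsky, A. S. (2012). Latent variable graphical model selection via convex optimization. *Ann. Statist.* 40.

Chiantini, L. and Ottaviani, G. (2012). On generic identifiability of 3-tensors of small rank. *SIAM J. Matrix Anal. Appl.* 33.

Connelly, R. (2005). Generic global rigidity. *Discrete Comput. Geom.* 33.

Drton, M., Sturmfels, B. and Sullivant, S. (2007). Algebraic factor analysis: tetrads, pentads and beyond. *Probab. Theory Related Fields* 138.

Foygel, R., Draisma, J. and Drton, M. (2012). Half-trek criterion for generic identifiability of linear structural equation models. *Ann. Statist.* 40.

Frot, B., Nandy, P. and Maathuis, M. H. (2019). Robust causal structure learning with some hidden variables. *J. R. Stat. Soc. Ser. B* 81.

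Gortler, S. J., Healy, A. D. and Thurston, D. P. (2010). Characterizing generic global rigidity. *Amer. J. Math.* 132.

Griffiths, P. and Harris, J. (1979). Algebraic geometry and local differential geometry. *Ann. Sci. École Norm. Sup.* 12.

Gupta, A. and Bläser, M. (2024). Identification for tree-shaped structural causal models in polynomial time. *Proc. AAAI* 38.

Hochsprung, T., Sturma, N., Runge, J., Drton, M. and Gerhardus, A. (2026). Identifying direct causal effects in latent factor models by accounting for unidentified parents. arXiv:2605.28105.

Hollering, B., Misra, P. and Sturma, N. (2026). Efficient symbolic computations for identifying causal effects. arXiv:2604.20516.

Ibarra, O. H. and Moran, S. (1983). Probabilistic algorithms for deciding equivalence of straight-line programs. *J. ACM* 30.

Lang, S. (2002). *Algebra*, revised 3rd ed. Springer.

Leung, D., Drton, M. and Hara, H. (2016). Identifiability of directed Gaussian graphical models with one latent source. *Electron. J. Stat.* 10.

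McDiarmid, C. and Luo, X. (1991). Upper bounds for harmonious colorings. *J. Graph Theory* 15.

Schwartz, J. T. (1980). Fast probabilistic algorithms for verification of polynomial identities. *J. ACM* 27.

Singer, A. and Cucuringu, M. (2010). Uniqueness of low-rank matrix completion by rigidity theory. *SIAM J. Matrix Anal. Appl.* 31.

Sturma, N. and Drton, M. (2025). Trek-based parameter identification for linear causal models with arbitrarily structured latent variables. arXiv:2507.18170.

Weihs, L. et al. (2018). Determinantal generalizations of instrumental variables. *J. Causal Inference* 6.
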